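\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Positive energy for stringy AdS vacua\\[2mm] without supersymmetry}\\[10mm]
{\bf ABSTRACT}\\[3ex]
\begin{minipage}{13cm}
\small
It was argued in arXiv:1611.01395 that open strings make every non-supersymmetric AdS vacuum of string theory perturbatively unstable. We prove a positive energy theorem in ten-dimensional type IIB supergravity for an infinite class of non-supersymmetric AdS$_4$ vacua, the twisted S-folds. It allows arbitrary topology, arbitrary fluxes and smooth distributions of branes and anti-branes, provided that there are no 7-branes. Under these conditions the vacua cannot decay. The proof uses the duality monodromy to make the local Killing spinors single valued.
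\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A basic question about the string landscape is whether it contains any stable vacuum without supersymmetry. For AdS vacua the answer also bears on whether holography can be exact once supersymmetry is broken. A sharpened weak gravity conjecture (WGC) led Ooguri and Vafa \cite{OV} to expect that all such vacua decay; see also \cite{FK}.

Danielsson and Dibitetto \cite{DD} proposed a universal mechanism. They expected the vacua of gauged $\N=8$ supergravity to be safe from tunneling within the closed string sector, as in the examples of \cite{DDV1}. They argued, however, that a perturbative instability always appears once open strings on spacetime-filling branes are included. Instabilities of this kind were later found in AdS$_7$ \cite{DDV2,AdS7}.

Showing that a vacuum does \emph{not} decay is harder, and two approaches have been followed. The first uses a fake superpotential in an effective theory \cite{Boucher}, most recently for DGKT vacua at fixed flux \cite{EN}. This cannot see changes of flux or of the internal topology. The second works in ten dimensions and excludes one channel at a time, such as Kaluza--Klein tachyons \cite{GMS} or probe D-brane bubbles \cite{MT}. A channel left out may still be open, as happened in \cite{Bomans}.

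Among the best candidates for stability are the flat deformations of type IIB S-folds \cite{GS}. Giambrone et al.\ \cite{Giambrone} showed that a two-parameter family of them has no tachyons, no instability from rigid probe branes without worldvolume flux, and no bubble of nothing of the simplest kind. They left more general bubbles open. An argument that treats all channels together was given by Giri, Martucci and Tomasiello \cite{GMT}, who extended the method of Witten and Nester \cite{Witten81,Nester} to ten and eleven dimensions. It applies to supersymmetric vacua, and it takes the existence of the Witten spinor from a formal argument. Their attempts to extend it to broken supersymmetry did not succeed.

In this paper we prove such a theorem for every S-fold that is locally supersymmetric, however supersymmetry is broken globally. This includes the families of \cite{GS,Giambrone}. We also prove that the Witten spinor exists. To our knowledge, this is the first positive energy theorem for a non-supersymmetric AdS vacuum that holds in ten dimensions with no restriction on the topology of space.

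The Killing spinors of these vacua fail to be periodic around a circle, and the same circle carries a duality monodromy of infinite order. We find a representation of the duality group in which the monodromy cancels the failure of periodicity. Since the duality bundle extends over any geometry without 7-branes, so does the cancellation. The use of auxiliary bundles and covers to exploit a large fundamental group goes back to Gromov and Lawson \cite{GL}, and positive mass theorems with incompressible ends were proved in Riemannian geometry in \cite{CLSZ}. Here the duality group supplies the topological input, so that it need not be assumed.

Our result concerns two-derivative supergravity. It leaves out backreacting 7-branes, singular sources and quantum corrections, and therefore does not disprove the conjecture of \cite{OV} in full string theory.

\section{An interplay between duality and supersymmetry}

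We begin by recalling the identity behind the argument of \cite{GMT}, in the form that we need. We work in the Einstein frame with mostly plus signature and real gamma matrices. The bosonic fields are the metric, the one-forms $P$ and $Q$ built from the axio-dilaton, the complex three-form $G$ and the self-dual five-form $F$, as in \cite{GMSW}. The supersymmetry parameter $\epsilon$ is a complex Weyl spinor, which we regard as a section of a real bundle $\mathbb S$ of rank 32. The gravitino and dilatino variations are, up to a phase,
\begin{equation}\label{susy}
\begin{aligned}
\D_M\epsilon&=\Big(\nabla_M-\frac i2Q_M\Big)\epsilon+\frac{i}{1920}\slashed F\Gamma_M\epsilon+\frac1{96}\big(\Gamma_M\slashed G+2\slashed G\Gamma_M\big)\epsilon^*\,,\\
\A\epsilon&=\slashed P\epsilon^*+\frac1{24}\slashed G\epsilon\,.
\end{aligned}
\end{equation}
A slash contracts all indices with gamma matrices, without a factorial, and self-duality gives $\slashed F\epsilon=0$.

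Set $(\alpha,\beta)=\mathrm{Re}\,\alpha^\dagger\Gamma_0\beta$. The matrices $\Gamma_0\Gamma^{(p)}$ are symmetric for rank $p=1,5$ and antisymmetric for $p=3,7$. Let $\mathcal B_N$ denote the $F$ and $G$ terms of $\D_N$. In $\Gamma^{MNP}\mathcal B_N$, the flux components carrying exactly one of the indices $M,P$ drop out. Indeed, the sum over the remaining eight values of $N$ gives them the coefficient $8-2\cdot4=0$ for $F$, and $8-2(8-2\cdot 2)=0$ for $G$. What is left are terms $i\Gamma^{(3)},i\Gamma^{(7)}$ acting on $\epsilon$ and terms $\Gamma^{(1)},\Gamma^{(5)}$ acting on $\epsilon^*$. Hence $(\alpha,\Gamma^{MNP}\mathcal B_N\beta)$ is symmetric in $\alpha,\beta$, and
\begin{equation}\label{leibniz}
\nabla_N(\epsilon,\Gamma^{MNP}\psi_P)=(\D_N\epsilon,\Gamma^{MNP}\psi_P)+(\epsilon,\Gamma^{MNP}\D_N\psi_P)\,.
\end{equation}
The linearized gravitino equation \cite{Schwarz}, in the form (B.20) of \cite{BFJL}, is
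\begin{equation}
\Gamma^{MNP}\D_N\psi_P=\frac12\slashed P\Gamma^M\lambda^*-\frac1{48}\slashed G^*\Gamma^M\lambda\,.
\end{equation}
By local supersymmetry, $\psi_P=\D_P\epsilon$ and $\lambda=\A\epsilon$ solve it on any bosonic solution and for any $\epsilon$. The last term of \eqref{leibniz} then equals $-\frac12(\A\epsilon,\Gamma^M\A\epsilon)$.

Now take a spacelike hypersurface $\Sigma$ with extrinsic curvature $K_{ij}$, and an adapted frame. Define
\begin{equation}
\langle\alpha,\beta\rangle=\mathrm{Re}\,\alpha^\dagger\beta\,,\quad \gamma^i=\Gamma^0\Gamma^i\,,\quad W=\gamma^i\D_i\,,\quad U^i(\epsilon)=-\langle\epsilon,\gamma^{ij}\D_j\epsilon\rangle\,.
\end{equation}
The normal component of \eqref{leibniz} becomes
\begin{equation}\label{nester}
\mathrm{div}\,U(\epsilon)=|\D\epsilon|^2-|W\epsilon|^2+\frac12|\A\epsilon|^2+\T(\epsilon)\,,
\end{equation}
where $|\D\epsilon|^2=\sum_i|\D_i\epsilon|^2$. We have added a term $\T$ for sources, which vanishes in pure supergravity. It is a pointwise quadratic form in $\epsilon$. We allow any smooth sources for which $\T\geq0$ on every spacelike hypersurface. This is the local BPS bound. It is established for D-branes in section 5.4 of \cite{GMT}, and it is preserved by superposition and by duality. In particular, it holds for mixtures of branes and anti-branes.

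\subsection*{The local and the global pictures}

Consider a smooth source-free solution with AdS$_4$ symmetry,
\begin{equation}
ds^2=e^{2A}\big(-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\Omega_2^2\big)+ds^2(\R\times X)\,,
\end{equation}
where $X$ is compact and connected. Suppose that it has $\N\geq1$ supersymmetry. Its Killing spinors $\kappa(\zeta,u)$ are bilinear in a Majorana Killing spinor $\zeta$ of AdS$_4$ and a vector $u\in\R^\N$ that labels the internal spinor.

Suppose also that the solution has a symmetry $\sigma$ with three ingredients:
\begin{itemize}
\item a map $(\eta,x)\mapsto(\eta+T,f(x))$ of $\R\times X$, with $T>0$;
\item a duality transformation $J\in{\rm SL}(2,\Z)$ of \emph{infinite order};
\item a choice of lift to the spinors.
\end{itemize}
We call the quotient by $\sigma$ a \emph{twisted S-fold}, and denote its compact internal space by $M_6$.

The symmetry acts on the Killing spinors as $\sigma\kappa(\zeta,u)=\kappa(\zeta,Ru)$, and the matrix $R$ is orthogonal. To see this, recall that $(\kappa,\Gamma^M\kappa)\partial_M$ is a Killing vector. A commuting Majorana spinor in four dimensions has only a vector and a two-form bilinear. This Killing vector therefore equals $c\,\xi(\zeta)$, where $\xi(\zeta)$ is the AdS$_4$ Killing vector built from $\zeta$ and $c$ is a positive function on the internal space. The mixed components of the Killing equation make $c$ constant. So $c$ is a positive quadratic form in $u$ that is preserved by $R$, and we write $c=|u|^2$.

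Locally, a twisted S-fold is supersymmetric. Globally, \emph{it has no supersymmetry unless $R$ has the eigenvalue $1$}. Some examples are listed in table~\ref{examples}. In the first line $\theta_\pm=\frac12(\chi_1\pm\chi_2)T$, where $\chi_{1,2}$ are the deformation parameters of \cite{Giambrone}.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Starting point & Twist & Eigenvalues of $R$\\
\hline\hline
$\N=4$ S-fold \cite{IST,AT} & ${\rm SO}(4)$ \cite{GS,Giambrone} & $e^{\pm i\theta_+},\ e^{\pm i\theta_-}$\\
\hline
$\N=2$ S-fold \cite{GST} & ${\rm U}(1)_R$ \cite{Giambrone} & $e^{\pm i\theta}$\\
\hline
$\N=1$, $X$ Sasaki--Einstein \cite{BGPSM} & $(-1)^F$ & $-1$\\
\hline
\end{tabular}
\end{center}
\caption{{\it Examples of twisted S-folds. The monodromy $J$ is hyperbolic in all of them.}\label{examples}}
\end{table}

We now describe the competitors of such a vacuum. Let $\Sigma$ be a connected, complete, spacelike hypersurface without boundary in a smooth solution, with sources obeying $\T\geq0$. Its topology and fluxes are arbitrary. The fields may be patched by dualities, so that $\Sigma$ carries a principal bundle for ${\rm SL}(2,\Z)$, or more generally for ${\rm GL}(2,\Z)$. \emph{This bundle is defined on all of $\Sigma$}, which is what we mean by the absence of 7-branes. We impose three conditions.
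\begin{itemize}
\item[(a)] $\Sigma$ has an end $\Sigma_\infty$ which is identified, together with its duality and spinor bundles, with the region $\rho>\rho_0$ of the slice $t=0$ of the vacuum. As $\rho\to\infty$ the fields approach their vacuum values uniformly, the induced metric with two derivatives and $K,P,Q,G,F$ with one.
\item[(b)] The energy is finite. More precisely, on the $\Z$-cover of $\Sigma_\infty$ there are smooth spinors $\hat\kappa(\zeta,u)=\kappa(\zeta,u)+o(e^{\rho/2})$, bilinear in $\zeta,u$ and transforming under $\sigma$ like $\kappa$, such that $|\D\hat\kappa|^2$, $|\A\hat\kappa|^2$ and $\T(\hat\kappa)$ are integrable over one period.
\item[(c)] $\tr K=0$ outside the union of $\Sigma_\infty$ and a compact set.
\end{itemize}
Since $\kappa=O(e^{\rho/2})$ and the volume grows as $e^{2\rho}$, condition (b) holds with $\hat\kappa=\kappa$ for compactly supported sources and the usual fall-off $O(e^{-s\rho})$ with $s>3/2$. The freedom in $\hat\kappa$ leaves room for slower modes, whenever their boundary conditions keep the fermionic variations normalizable. Condition (c) is empty if the interior of $\Sigma$ is compact. Otherwise it allows further ends of any shape, such as infinite throats.

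Let $u_r$ be an orthonormal basis of $\R^\N$, and let $\zeta_1,\dots,\zeta_4$ be a basis with $\sum_\alpha\xi(\zeta_\alpha)=\partial_t$. The Witten--Nester energy is
\begin{equation}\label{energy}
E=\frac1{4\pi G_N}\sum_{\alpha=1}^4I(\zeta_\alpha)\,,\qquad
I(\zeta)=\frac1\N\lim_{\rho\to\infty}\oint_{S^2\times M_6}\sum_{r}U^i\big(\hat\kappa(\zeta,u_r)\big)\,dS_i\,.
\end{equation}
The sum over $r$ is single valued on $M_6$ because $R$ is orthogonal. Locally, the integrand is the one that defines the energy of a supersymmetric vacuum, and we adopt its standard interpretation as the conserved charge of $\partial_t$ \cite{HIM,GMT}. Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it For any twisted S-fold and any $\Sigma$ as above, $E\geq0$. If $E=0$, a spacetime neighbourhood of $\Sigma$ has Killing vectors asymptotic to all ten generators of $\mathfrak{so}(3,2)$. The one asymptotic to $\partial_t$ is causal and nowhere zero, so that the spacetime is stationary.}

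\subsection*{Undoing the twist with the duality bundle}

The obstacle to the usual proof is that $\kappa$ is not single valued. One could try to compensate with a Wilson line along the circle, but this need not extend into $\Sigma$. For instance, the standard monodromy $J=\left(\begin{smallmatrix}n&1\\-1&0\end{smallmatrix}\right)$ is a product of commutators when $n\equiv3$ mod $12$. The circle then bounds a surface with handles over which the duality bundle extends, as in the bordisms of \cite{HR}. Any flat line bundle on that surface has trivial holonomy around the circle. Bundles of higher rank avoid this problem.

\medskip\noindent
{\bf Lemma 1.} {\it Let $J\in{\rm GL}(2,\Z)$ have infinite order and let $R\in{\rm O}(\N)$. There are a finite-dimensional orthogonal representation $L$ of ${\rm GL}(2,\Z)$ on a space $V$, and an isometric embedding $\iota:\R^\N\to V$, such that}
\begin{equation}\label{intertwine}
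L(J)\,\iota=\iota\,R\,.
\end{equation}

The proof is a variant of a construction of M.~Hall \cite{Hall}. The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free subgroup $\mathsf F$ of finite index. Let $m$ be the least positive integer with $J^m\in\mathsf F$. Since $J^m\neq1$, it is conjugate in $\mathsf F$ to a cyclically reduced word $w=x_\ell\cdots x_1$, with $\ell\geq1$ and $x_j\in\{a^{\pm1},b^{\pm1}\}$.

Let $V_0$ be the orthogonal sum of $\ell$ copies $B_j$ of $\R^\N$, labelled by $j$ mod $\ell$. We require $x_j$ to map $B_{j-1}$ to $B_j$, by the identity for $j<\ell$ and by $R^m$ for $j=\ell$. These requirements prescribe $a$ on some of the blocks. Two prescriptions for $a$ could share a source or a target only if $a$ and $a^{-1}$ were cyclically adjacent in $w$, which they are not. We can therefore complete $a$ to an orthogonal map that permutes the blocks, and the same goes for $b$. As $\mathsf F$ is free, this defines a representation $L_0$ of $\mathsf F$ in which $w$ acts on $B_0$ as $R^m$. Undoing the conjugation gives an isometric embedding $\iota_0:\R^\N\to V_0$ with $L_0(J^m)\iota_0=\iota_0R^m$.

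Finally, let $L$ be the representation of ${\rm GL}(2,\Z)$ induced from $L_0$, and put
\begin{equation}
\iota=\frac1{\sqrt m}\sum_{j=0}^{m-1}L(J^j)\,\iota_0\,R^{-j}\,.
\end{equation}
The cosets $J^j\mathsf F$ are distinct, so the terms take values in orthogonal summands and $\iota$ is isometric. Shifting $j$ by one gives \eqref{intertwine}, which proves the lemma.

Let $\mathbb V$ be the vector bundle associated with the duality bundle of $\Sigma$ through $L$. It is flat and orthogonal, and it is defined on all of $\Sigma$. On the cover of $\Sigma_\infty$ it is trivial, with $\sigma$ acting as $L(J)$. The section
\begin{equation}\label{eps0}
\epsilon_0(\zeta)=\frac1{\sqrt\N}\sum_r\hat\kappa(\zeta,u_r)\otimes\iota(u_r)
\end{equation}
of $\mathbb S\otimes\mathbb V$ is \emph{single valued} on $\Sigma_\infty$, since $\sigma$ acts on both factors by the same orthogonal matrix. We cut it off near $\rho_0$ and extend it by zero to the rest of $\Sigma$.

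From now on all spinors take values in $\mathbb V$. The identity \eqref{nester} still holds, because in a local parallel frame of $\mathbb V$ it is a sum of copies of the original one. The flux of $U(\epsilon_0)$ through infinity is exactly $I(\zeta)$. By (b) and the divergence theorem, the limit in \eqref{energy} exists.

\subsection*{Solving the Witten equation}

We next show that $\epsilon_0$ can be corrected to a solution of $W\epsilon=0$. The general framework is that of \cite{PT,BC}. What has to be supplied are estimates that hold for any warping and fluxes, and control of the cokernel of $W$. We write $\|\cdot\|$ for the $L^2$ norm on $\Sigma$, and $C^\infty_c$ for the smooth sections of compact support.

The slice $t=0$ of the vacuum is a warped product of the unit hyperbolic space $H^3$ and $M_6$. Along an orthonormal frame of $H^3$, the vacuum connection \eqref{susy} is
\begin{equation}\label{vacconn}
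\D^0_a=\nabla^H_a+\Gamma_a\Phi\,,\qquad
\Phi\,\epsilon=e^A\Big(\frac12\slashed\partial A\,\epsilon-\frac i{960}\slashed F_{\rm int}\,\epsilon-\frac1{96}\slashed G\,\epsilon^*\Big)\,,
\end{equation}
where $F_{\rm int}$ is the purely internal part of $F$. We only use that $\Phi$ is bounded, is constant along $H^3$, and anticommutes with the $\Gamma_a$. By (a), the difference $\D-\D^0$ on $\Sigma_\infty$ is a term of order zero which tends to zero together with its first derivatives.

\medskip\noindent
{\bf Lemma 2.} {\it A $\D$-parallel section that is square integrable on a region $\rho>\rho_1$ of $\Sigma_\infty$ vanishes there.}

\medskip
The curvature of \eqref{vacconn} is $-2\Gamma_{ab}(\Phi^2+\frac14)$. A parallel section $\psi$ is annihilated by the curvature of $\D$, so $(\Phi^2+\frac14)\psi=o(1)|\psi|$. Put $\chi=-\Gamma_\rho\Phi\psi$ and note that $(\Gamma_\rho\Phi)^2=-\Phi^2$. Along a radial geodesic of $H^3$, at a fixed point of $M_6$, we find
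\begin{equation}
\psi'=\chi+o(1)|\psi|\,,\qquad \chi'=\frac14\psi+o(1)|\psi|\,.
\end{equation}
The function $\nu=|\psi|^2+4|\chi|^2$ is comparable to $|\psi|^2$, and it obeys
\begin{equation}
\nu'=4\langle\psi,\chi\rangle+o(1)\,\nu\geq-\big(1+o(1)\big)\nu\,.
\end{equation}
A non-zero parallel section vanishes nowhere, so $|\psi|^2\geq c\,e^{-3\rho/2}$ for large $\rho$, uniformly in the other coordinates. This is not integrable against $e^{2\rho}d\rho$, and the lemma follows.

\medskip\noindent
{\bf Lemma 3.} {\it For every compact $\Omega\subset\Sigma$ there is a constant $C$ such that, for all $\psi\in C_c^\infty$,}
\begin{equation}\label{poincare}
\|\psi\|_{L^2(\Omega\cup\Sigma_\infty)}\leq C\,\|\D\psi\|\,.
\end{equation}

Consider first the vacuum, and restrict $\psi$ to one copy of $H^3$. The orthogonal projection $\chi_a\mapsto\chi_a-\frac13\Gamma_a\Gamma^b\chi_b$ removes the term $\Gamma_a\Phi\psi$ from \eqref{vacconn}, whatever $\Phi$ is. Using the Lichnerowicz formula with scalar curvature $-6$, we get
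\begin{equation}
\int_{H^3}\sum_a|\D^0_a\psi|^2\geq\int_{H^3}\Big(|\nabla^H\psi|^2-\frac13|\Gamma^a\nabla^H_a\psi|^2\Big)=\int_{H^3}\Big(\frac23|\nabla^H\psi|^2+\frac12|\psi|^2\Big)\,.
\end{equation}
We integrate over $M_6$, where $A$ is bounded, and obtain $\|\psi\|\leq C\|\D^0\psi\|$. By (a), the same bound holds for $\D$, with a larger constant, if $\psi$ is supported in $\rho>\rho_1$ with $\rho_1$ large enough.

Enlarge $\Omega$ to a connected smooth compact domain containing $\rho_0\leq\rho\leq\rho_1+1$. A cutoff function gives, for any $\psi\in C_c^\infty$,
\begin{equation}\label{almost}
\|\psi\|_{L^2(\Omega\cup\Sigma_\infty)}\leq C\big(\|\D\psi\|+\|\psi\|_{L^2(\Omega)}\big)\,.
\end{equation}
Suppose that \eqref{poincare} fails. Then there is a sequence $\psi_n$ of unit norm on $\Omega\cup\Sigma_\infty$ with $\|\D\psi_n\|\to0$. It is bounded in $H^1(\Omega)$. By Rellich's theorem, a subsequence converges strongly in $L^2(\Omega)$ and weakly in $L^2(\Omega\cup\Sigma_\infty)$. The limit is parallel and square integrable, and it is non-zero by \eqref{almost}. This contradicts Lemma 2 and proves Lemma 3.

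For $\psi\in C_c^\infty$, the integral of \eqref{nester} reads
\begin{equation}\label{norm}
\|W\psi\|^2=\|\D\psi\|^2+\frac12\|\A\psi\|^2+\int_\Sigma\T(\psi)\,.
\end{equation}
Let $\mathcal H$ be the completion of $C_c^\infty$ in the norm $\|W\psi\|$. By Lemma 3 its elements are sections that are locally in $H^1$ and square integrable on $\Sigma_\infty$. By construction, $W:\mathcal H\to L^2$ is an isometric embedding.

\medskip\noindent
{\bf Lemma 4.} {\it The map $W:\mathcal H\to L^2$ is onto.}

\medskip
The key observation is that, with a suitable sign convention for $K$,
\begin{equation}
W=W_0+\frac12\tr K\,,
\end{equation}
where $W_0$ is formally antisymmetric with respect to $\int\langle\cdot,\cdot\rangle$. This is clear for the intrinsic Dirac operator coupled to $Q$ and $\mathbb V$. For the flux terms, note that contracting a basis element $\Gamma^{(p)}$ with $\Gamma^i$ and $\Gamma_i$ gives a multiple of the same element. The five-form thus contributes terms $i\Gamma^0\Gamma^{(5)}$ with real coefficients, which are anti-Hermitian. The three-form contributes a map $\epsilon\mapsto Y\epsilon^*$, where $Y$ is a complex combination of the matrices $\Gamma^0\Gamma^{(3)}$. Since $Y^T=-Y$, this map is antisymmetric too.

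Multiplication by $\tr K$ is a compact map from $\mathcal H$ to $L^2$. This follows from Rellich's theorem on compact sets, from \eqref{poincare} and $K\to0$ on $\Sigma_\infty$, and from (c) elsewhere. The operator $W$ is injective with closed range, hence semi-Fredholm. Compact perturbations preserve this property and the index \cite{Kato}. So $W_0:\mathcal H\to L^2$ has closed range and finite-dimensional kernel, and
\begin{equation}\label{index}
\dim\ker W_0-\dim\mathrm{coker}\,W_0=-\dim\mathrm{coker}\,W\,.
\end{equation}

Let $\chi\in L^2$ be orthogonal to the range of $W_0$. By antisymmetry $W_0\chi=0$, and by ellipticity $\chi$ is smooth. Since $\Sigma$ is complete, there are compactly supported cutoffs $\varphi_n\to1$, with $0\leq\varphi_n\leq1$ and $\sup|d\varphi_n|\to0$. Then
\begin{equation}
W(\varphi_n\chi)=\gamma^i(\partial_i\varphi_n)\chi+\frac12\tr K\,\varphi_n\chi
\end{equation}
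converges in $L^2$, so that $\chi\in\mathcal H$. The cokernel of $W_0$ therefore embeds in its kernel, and the left side of \eqref{index} is non-negative. Hence $\mathrm{coker}\,W=0$, as claimed.

Lemmas 2--4 do not use the S-fold structure. With $\mathbb V$ trivial, they provide the existence statement left open in \cite{GMT} for every smooth supersymmetric AdS$_4$ compactification of type IIB supergravity.

\subsection*{Positive energy and the absence of bubbles}

We can now prove the theorem. Adding $\psi\in C_c^\infty$ to $\epsilon_0$ does not change the flux at infinity. For $\epsilon=\epsilon_0+\psi$ we therefore have
\begin{equation}\label{bulk}
I(\zeta)=\|\D\epsilon\|^2-\|W\epsilon\|^2+\frac12\|\A\epsilon\|^2+\int_\Sigma\T(\epsilon)\,.
\end{equation}
By (b) and \eqref{norm}, each term on the right is continuous in $\psi\in\mathcal H$, so \eqref{bulk} holds for all such $\psi$. Since $W\epsilon_0\in L^2$, Lemma 4 lets us choose $\psi$ with $W\epsilon=0$. Then
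\begin{equation}\label{positive}
I(\zeta)=\|\D\epsilon\|^2+\frac12\|\A\epsilon\|^2+\int_\Sigma\T(\epsilon)\geq0\,,
\end{equation}
and hence $E\geq0$.

Suppose that $E=0$. The non-negative quadratic form $I$ then vanishes on a basis, and so vanishes identically. For every $\zeta$ we obtain a section $\epsilon$ with $\D_i\epsilon=0=\A\epsilon$ on $\Sigma$. To extend it off $\Sigma$ we deform the slice, following an idea of \cite{Witten81}.

Let $\Sigma_s$ be a family of spacelike deformations of $\Sigma$ supported in a compact set. Each $\Sigma_s$ satisfies (a)--(c) and has $I=0$, so it carries a parallel section $\epsilon_s$ with $\A\epsilon_s=0$. Far out on the end, $\epsilon_s-\epsilon$ is parallel and square integrable, and it vanishes by Lemma 2. Thus $\epsilon_s$ is obtained by parallel transport from a fixed point and is smooth in $s$. The derivative $\phi=\D_s\epsilon_s$ vanishes far out on the end and obeys
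\begin{equation}\label{variation}
\D_i\phi=\mathcal R(\partial_i,\partial_s)\,\epsilon_s\,,
\end{equation}
where $\mathcal R$ is the spacetime curvature of $\D$.

Choose first $\partial_s=\beta n$ at $s=0$, with $n$ the unit normal and $\beta$ supported inside a small ball. The complement of the ball is connected and $\phi$ is parallel on it, so $\phi=0$ there. Integrating \eqref{variation} along a chord $c$ of the ball, in a parallel frame, gives $\int_c\beta\,\mathcal R(\dot c,n)\epsilon=0$. Since $\beta$ and $c$ are arbitrary, $\mathcal R(\partial_i,n)\epsilon=0$. The tangential components of $\mathcal R$ annihilate $\epsilon$ as well, because $\epsilon$ is parallel.

The same reasoning applies to each deformed slice. The right side of \eqref{variation} therefore vanishes for every family, and so does $\phi$. Taking families that foliate neighbourhoods of larger and larger compact sets, we obtain a solution of $\D_M\epsilon=0=\A\epsilon$ in a spacetime neighbourhood of $\Sigma$.

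In a local parallel frame of $\mathbb V$, the components of $\epsilon$ are ordinary Killing spinors. The sum of their bilinears,
\begin{equation}
\Xi(\zeta)=(\epsilon,\Gamma^M\epsilon)\,\partial_M\,,
\end{equation}
is a globally defined, future-directed causal Killing vector, with normal component $|\epsilon|^2$.

It remains to identify $\Xi$ at infinity. Let $\epsilon_{\rm vac}$ be \eqref{eps0} with $\kappa$ in place of $\hat\kappa$. Since $\psi\in L^2(\Sigma_\infty)$, the difference $\epsilon-\epsilon_{\rm vac}$ is $o(e^{\rho/2})$ in the $L^2$ norm of unit balls. Both sections are parallel for connections with bounded coefficients, so their gradients are $O(e^{\rho/2})$ and the estimate holds pointwise. It follows that $\Xi(\zeta)=\xi(\zeta)+o(e^\rho)$, to be compared with $|\partial_t|\sim e^\rho$. The $\xi(\zeta)$ span $\mathfrak{so}(3,2)$, and $\sum_\alpha\Xi(\zeta_\alpha)$ is causal, nowhere zero and asymptotic to $\partial_t$. This completes the proof of the theorem.

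Tunneling conserves energy. A semiclassical decay must therefore end on zero-energy initial data that evolve into an expanding bubble \cite{Witten82,GMT}. By the theorem, zero-energy data are stationary. We conclude that \emph{a twisted S-fold has no decay described by smooth data without 7-branes}. This covers Coleman--de Luccia bubbles, smooth flux-changing bubbles and bubbles of nothing, whether or not they are localized in $M_6$, and with no assumption on their symmetry.

\subsection*{Probe branes}

We excluded 7-branes because their backreaction changes the duality bundle. In the probe limit they can be treated along with the other branes. Let $J$ be hyperbolic, and consider a Euclidean bubble $S^3\times\mathcal C$, where $\mathcal C$ is a closed connected cycle of $M_6$ with any abelian worldvolume flux. Call its effective tension $\mu$ and its effective charge $q$, in AdS units.

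We use two facts from section 2 of \cite{GMT}. An instanton exists only if $q>3\mu$. Moreover, for a D-brane in a supersymmetric background, the density of $q$ is an exact form plus three times a calibration, and the calibration is bounded by the density of $\mu$. For a closed cycle this gives $q\leq3\mu$.

A 5-brane or 7-brane has a non-zero integer charge vector, which must return to itself up to sign around every loop in $\mathcal C$. No non-zero power of a hyperbolic matrix has a rational eigenvector. Hence no loop in $\mathcal C$ winds around the S-fold circle, and $\mathcal C$ lifts to a closed cycle in the supersymmetric cover $\R\times X$. A constant duality rotation turns the brane into a D-brane, and $q\leq3\mu$ follows.

For a D3-brane, $\mathcal C$ is a curve and it may wind. Both $q$ and $\mu$ are duality invariant. By equation (2.7c) of \cite{GMT}, the exact form is the differential of a function bounded by a constant times $e^{4A}$, and this is bounded on $\R\times X$. Lifting the curve traversed $n$ times gives $n(q-3\mu)\leq C$, with $C$ independent of $n$. Again $q\leq3\mu$.

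No probe bubble of this form can therefore nucleate. This extends the check of \cite{Giambrone} to arbitrary internal embeddings and worldvolume fluxes.

\section{Discussion}

We have studied the non-supersymmetric AdS$_4$ vacua obtained by twisting a supersymmetric S-fold, and we have shown that they obey a positive energy theorem in ten dimensions. The proof had two parts. The first was algebraic: the duality group has a free subgroup of finite index, so an element of infinite order can reproduce any holonomy of the Killing spinors. The second was analytic: the Witten operator is antisymmetric up to the mean curvature, and a flux-independent estimate on $H^3$ makes it invertible.

Local supersymmetry alone would not have been enough. The Kaluza--Klein vacuum with antiperiodic fermions \cite{Witten82} and the freely acting orbifolds of AdS$_5\times S^5$ \cite{HOP} are locally supersymmetric and do decay. In both cases the loop that carries the twist becomes contractible inside the bubble. In an S-fold the loop may still bound a surface, but the duality bundle keeps track of its holonomy.

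This bears on both halves of the picture in \cite{DD}. The first two families in table~\ref{examples} are vacua of a gauged $\N=8$ supergravity. For them, the expected stability of the closed string sector is now a theorem, and it holds for all ten-dimensional fields, beyond any truncation. On the other hand, the proposed universal open string instability does not appear at this level. These vacua contain no branes that could carry a tachyon, and by \eqref{positive} no smooth distribution of branes and anti-branes other than 7-branes can bring the energy below that of the vacuum.

If the conjecture of \cite{OV} holds for these vacua, the instability must come from something that we have left out. One possibility is a singular source or a correction to two-derivative supergravity. Loop corrections, in particular, may generate a potential for the twist angles, and we make no claim about the vacua at finite $N$. The other possibility is a bubble in which backreacting 7-branes unwind the monodromy. Such configurations exist topologically, as the cobordism conjecture requires \cite{MV,GMSV,HR}, but it is not known whether they can reach zero energy. Deciding this, especially for small twist angles, is the natural next test of the conjecture.

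\end{document}
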